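# Local asymptotic normality and efficient estimation for a Lévy driven continuous time moving average process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Lévy driven moving average processes, with short or long memory, observed on a fixed lattice. We prove that the exact likelihood is locally asymptotically normal when the driving process has a moment of order greater than two and either a Brownian part or sufficiently many small jumps. This gives the optimal asymptotic variance and an estimator which attains it. We also show that the correction to Bartlett's formula found by Cohen and Lindner is a property of the model: to first order in the fourth cumulant, no estimator avoids it. As an application we obtain an efficient estimator of the Hurst exponent of fractional Lévy processes, and we show that its optimal variance can exceed the one for fractional Brownian motion.

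## 1 Introduction

A process specified in continuous time is nearly always recorded on a lattice. One would then like to know how accurately its parameters can be recovered, and whether a discrete time model would have given the same answer. We study both questions for moving averages.

Let $L$ be a centred two sided Lévy process with finite variance, let $f\in L^2(\mathbb R)$, and put
$$X_t=\mu+\int_{\mathbb R}f(t-s)\,dL_s .\tag{1.1}$$
We observe $X_1,\dots,X_n$; any other fixed spacing reduces to this one by a time change. Examples are CARMA processes and fractional Lévy noise. The latter consists of the increments of the fractional Lévy process [17]
$$M_t=\frac1{\Gamma(d+1)}\int_{\mathbb R}\big[(t-s)_+^d-(-s)_+^d\big]\,dL_s,\qquad 0<d<1/2,\tag{1.2}$$
whose Hurst exponent is $d+1/2$.

Cohen and Lindner [7] proved a central limit theorem for the sample autocorrelations of (1.1), and deduced a $\sqrt n$-consistent estimator of $d$. Their variance is Bartlett's formula plus a term proportional to the fourth cumulant of $L$. This term is absent for discrete time moving averages with i.i.d. noise. Related work treats quadratic forms [2], Gaussian quasi-likelihood and Whittle estimators [19, 8], and renewal sampling [4, 18]. These papers analyse particular statistics. They do not say what the best estimator achieves, or whether the correction term can be avoided.

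Such questions are settled by local asymptotic normality (LAN) of the likelihood. LAN is known for Gaussian long memory processes [6, 5], for discrete time ARMA and fractional ARIMA processes [15, 11], for Lévy driven Markov processes [14] and for hidden Markov models [3]. The proofs use an explicit likelihood, i.i.d. innovations recovered by filtering, or a Markov structure. In general (1.1) has none of these, and fractional Lévy noise is not even strongly mixing [7]. We know of no earlier LAN theorem for non-Gaussian fractional Lévy noise at a fixed spacing.

We prove LAN for (1.1), jointly in the mean and in parameters of the kernel and of the jumps (Theorem 4.1), and we obtain efficient estimators (Corollary 4.2). We then show, for a Brownian motion with symmetric bounded jumps and small fourth cumulant $\kappa$, that the optimal covariance matrix is
$$G^{-1}+\kappa\,G^{-1}QG^{-1}+O(\kappa^2)$$
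(Theorem 5.1). Here $G^{-1}$ is the Gaussian bound and the second term is the correction of Cohen and Lindner. For the Hurst exponent this term is strictly positive for every $d$ (Theorem 6.1). In a discrete time linear model with finite fourth moments, Whittle's estimator of the memory parameter attains the Gaussian variance whatever the noise [9]. So the continuous time model can be strictly harder than its discrete counterpart.

Our proof needs no formula for the likelihood and no stability of a filter. We erase short gaps at random places in the sample. If the gaps are filled with noise and their places are forgotten, the law of the sample hardly changes. Hence no information was lost, and the remaining blocks are almost independent. Separating blocks by gaps is classical (see [10] for Gaussian experiments), and averaging over a hidden location is familiar from minimax testing [13].

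Section 2 collects consequences of a conditionally Gaussian representation. Sections 3 and 4 prove LAN, first for short memory and then in general. Section 5 deals with the correction term, and Section 6 with fractional Lévy noise.

Throughout, $\theta$ ranges over an open set $\Theta\subset\mathbb R^r$. Define $b_j(d)$ by $(1-z)^{-d}=\sum_{j\ge0}b_j(d)z^j$. The model is
$$X_t=\mu+\sum_{j\ge0}b_j(d(\theta))\,Y_{t-j},\qquad Y_t=\int\phi_\theta(t-s)\,dL^\theta_s,\qquad |d(\theta)|<\tfrac12 ,$$
$$L^\theta_t=B_{S_t}+\int_0^t\!\!\int_{\mathcal X}c_\theta(x)\,\widetilde\Pi(ds,dx).$$
This is (1.1) with $f=\sum_jb_j(d)\phi_\theta(\cdot-j)$, and short memory corresponds to $d\equiv0$. The Brownian motion $B$, the subordinator $S$ and the compensated Poisson measure $\widetilde\Pi$, of intensity $ds\,\nu(dx)$, are independent. At the true value of $\theta$ we assume the following.

**(A1)** $ES_1^{p/2}<\infty$ for some $p>2$, and $ES_t^{-k}<\infty$ for all $t,k>0$.

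**(A2)** $\phi=\phi_\theta$ is almost everywhere continuous, and $|\phi(s)|\le C(1+|s|)^{-\beta}$ for some $\beta>1$. The function $\mathsf s^Y(\lambda)=\sum_j\operatorname{Cov}(Y_0,Y_j)e^{ij\lambda}$ has no zeros.

**(A3)** The maps $d$, $c$ and $\phi$ are differentiable at $\theta$, with values respectively in $\mathbb R$, in $L^2(\nu)\cap L^p(\nu)$, and in the space with norm $\sum_j\|\phi\|_{L^p[j,j+1]}$.

We write $\mathsf s_\theta=|1-e^{i\lambda}|^{-2d}\mathsf s^Y$ for the spectral density of $X$, up to the factor $2\pi$.

**Remark 1.1.** Every Lévy process with a Brownian part and a finite $p$th moment has the required form, with $S$ a pure drift. So does every pure jump process with a finite $p$th moment whose Lévy measure dominates $c|x|^{-1-\alpha}e^{-Cx^2}dx$ for some $\alpha\in(0,2)$. To see this, give $S$ the Lévy density $c's^{-1-\alpha/2}\mathbf 1_{s\le1/(4C)}$ with $c'$ small, and put the remaining jumps into $\Pi$. This includes normal inverse Gaussian, Meixner and two sided tempered stable processes of positive index.

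Some smoothing assumption is needed: if $L$ is a Poisson process and $\phi_\theta=\theta\mathbf 1_{[0,1)}$, then $\theta$ is eventually read off exactly. We do not cover compound Poisson, variance gamma or one sided pure jump drivers, nor an unrestricted unknown Lévy measure.

Let us fix some notation. Adjoin a point $o$ of mass one to $(\mathcal X,\nu)$, and set $c_\theta(o)=1$. A *kernel* is a function $k(s,x)$ with $\|k\|:=\|k\|_2+\|k\|_p<\infty$. Put
$$W(k)=\int k(s,o)\,dB_{S_s}+\iint_{\mathbb R\times\mathcal X}k\,d\widetilde\Pi,\qquad k_t(s,x)=k(t-s,x).$$
Kunita's inequality gives $\|W(k)\|_{L^p}\le C\|k\|$. With $\|k\|_*=\sum_j\|k\mathbf 1_{j\le s<j+1}\|$ we have
$$\Big\|\sum_ta_tk_t\Big\|\le\|a\|_{\ell^2}\|k\|_*.\tag{1.3}$$

From now on $k=k^\theta=\phi_\theta\otimes c_\theta$, so that $Y_t=W(k_t)$. By (A3), $k^\theta$ is differentiable in $\|\cdot\|_*$. A kernel $\psi$ is *elementary* if it vanishes for large $|s|$ and $\psi(\cdot,o)$ is bounded. Elementary kernels are dense.

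We fix $q\in(2,\min(p,4))$ and write $\omega=(S,\Pi)$. The total variation distance is $d_{TV}$, and $d_H(P,P')^2=\int(\sqrt{dP}-\sqrt{dP'})^2$. The transpose of a vector or matrix is denoted by a prime.

## 2 Gaussian smoothing of the sampled process

Given $\omega$, the variables $W(\cdot)$ are jointly Gaussian. We first show that the sampled process then contains a white noise. The argument is borrowed from irregular sampling in shift invariant spaces [1].

**Lemma 2.1.** *There are $\eta_0>0$ and $\sigma(S)$-measurable variables $D_t\in(0,1]$, with $\sup_tED_t^{-l}<\infty$ for all $l$, such that the following holds. If $|g(s)-\phi(s)|\le\eta_0(1+|s|)^{-\beta}$ for all $s$, then for every finitely supported sequence $a$,*
$$\int\Big(\sum_ta_tg(t-s)\Big)^2dS_s\ge\sum_tD_ta_t^2 .$$

*Proof.* Fix $0<\alpha<\beta-1$. Let $w(s)=(1+|s|)^\alpha$ and $|F|_w=\sup_s\sum_jw(s+j)|F(s+j)|$. The sequence $\int\phi(s)\phi(s+j)ds$ lies in $\ell^1(w)$, and its Fourier series has no zeros. By the weighted form of Wiener's lemma it has a convolution inverse in $\ell^1(w)$. Convolving $\phi$ with this inverse gives a function $\tilde\phi$ with $|\tilde\phi|_w<\infty$ and $\int\tilde\phi(t-s)\phi(t'-s)ds=\mathbf 1_{t=t'}$ for integers $t,t'$.

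Divide $\mathbb R$ into half open cells of length $1/m$. Let $A(s)=\sum a_tg(t-s)$. Let $\bar A(s)$ be the $dS$-average of $A$ over the cell of $s$, and $S^*(s)$ the $dS$-mass of that cell. Let $e(s)$ be the oscillation of $\phi$ on $(s-1/m,s+1/m)$ plus $\eta_0\sup_{|y|\le1}(1+|s+y|)^{-\beta}$. Then
$$\Big|\sum_ta_t\phi(t-s)-\bar A(s)\Big|\le\sum_t|a_t|e(t-s).$$
Integrating against $\tilde\phi(t-s)$ gives
$$|a_t|\le\int|\tilde\phi(t-s)||\bar A(s)|\,ds+(R*|a|)_t,\qquad R(j)=\int|\tilde\phi(j+s)|e(s)\,ds .$$
We have $\|R\|_{\ell^1(w)}\le|\tilde\phi|_w\int we$. By dominated convergence this is at most $1/2$ when $m$ is large and $\eta_0$ is small.

Iterating, we get $|a_t|\le\int F(t-s)|\bar A(s)|ds$, where $F=\sum_{l\ge0}R^{*l}*|\tilde\phi|$ satisfies $|F|_w<\infty$. Put $D_t=c\min\{1,\inf_sw(t-s)S^*(s)\}$. Two applications of the Cauchy–Schwarz inequality give
$$\sum_tD_ta_t^2\le c\|F\|_1|F|_w\int S^*\bar A^2\,ds\le c\,m^{-1}\|F\|_1|F|_w\int A^2\,dS .$$
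Choose $c$ small. Finally, bound the supremum defining $D_t^{-l}$ by a sum over the cells. By (A1) its expectation is finite when $l\alpha>1$, and hence for all $l$. ∎

The inequality extends almost surely to $a\in\ell^2$, by approximation in $L^2$. We call a finite family of variables $W(k^{(t)})+v_t$, $t\in T\subset\mathbb Z$, *nondegenerate* if its covariance matrix given $\omega$ dominates $\operatorname{diag}(D_t)$.

**Lemma 2.2.** *Let $P$ be the law of a nondegenerate family. For kernels $e^{(t)}$ and numbers $u_t$, write $z=(e^{(t)},u_t)_t$ and $\epsilon^2=\sum_t(\|e^{(t)}\|^2+u_t^2)$. Let $P^z$ be the law obtained by adding $W(e^{(t)})+u_t$ to the $t$th variable. There are a centred statistic $\ell(z)$, linear in $z$, and a probability density $\lambda(z)$ with respect to $P$, such that*
$$d_{TV}(P^z,\lambda P)+E|\ell|^q+E|\lambda-1|^q+E(\lambda-1-\ell)^2\le C\epsilon^q.\tag{2.1}$$
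*In particular $d_{TV}(P^z,P)\le C\epsilon$, and for $\epsilon\le1$,*
$$d_H(P^z,P)=\tfrac12\|\ell\|_{L^2}+O(\epsilon^{q/2}).\tag{2.2}$$
*The constants depend neither on $T$ nor on the family.*

*Proof.* Given $\omega$, the family is Gaussian with covariance $\Sigma=FF^*$, where $F:L^2(dS)\to\mathbb R^T$. The perturbation adds a vector $m_z$ to the mean and an operator $F_z$ to $F$. Put $a=\Sigma^{-1/2}m_z$ and
$$V^2=|a|^2+\|\Sigma^{-1/2}F_z\|_{HS}^2\le\sum_tD_t^{-1}E\big[(W(e^{(t)})+u_t)^2\mid\omega\big].$$
Since $q<p$, the inequalities of Minkowski and Hölder give $EV^q\le C\epsilon^q$.

Standardise the family to a vector $\xi\sim\mathcal N(0,\mathrm{Id})$. The perturbed law becomes $\mathcal N(a,\mathrm{Id}+A+A_2)$. Here $A=\Sigma^{-1/2}(F_zF^*+FF_z^*)\Sigma^{-1/2}$ satisfies $\|A\|_{HS}\le2V$, and $A_2\ge0$ has trace at most $V^2$. Let
$$\ell^\omega=a'\xi+\tfrac12(\xi'A\xi-\operatorname{tr}A),$$
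whose conditional $L^4$ norm is at most $CV$.

Let $\lambda^\omega$ be the conditional likelihood ratio, and suppose that $V\le c_0$ for a small universal $c_0$. Expanding the determinant and the inverse shows that $\log\lambda^\omega-\ell^\omega$ is a quadratic polynomial in $\xi$ with $L^2$ norm $O(V^2)$. A quadratic polynomial in $\xi$ with $L^2$ norm $v$ satisfies $E\exp(c|\cdot|/v)\le2$, with $c$ universal. Hence $\lambda^\omega-1-\ell^\omega$ has conditional $L^4$ norm at most $CV^2$.

Define $\ell$ and $\lambda$ as the conditional expectations, given the observed family, of $\ell^\omega$ and of $\lambda^\omega\mathbf 1_{V\le c_0}+\mathbf 1_{V>c_0}$. The first term of (2.1) is at most $P(V>c_0)$. The last is at most $CE\min(V^4,V^2)$. Thus all four terms are $O(EV^q)$. The total variation bound follows, and (2.2) follows from $|\sqrt{1+x}-1-x/2|\le|x|^{q/2}$. ∎

By (2.1), $\ell(z)$ is the score of $\delta\mapsto P^{\delta z}$ at zero.

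**Lemma 2.3.** *Let $\psi$ lie in a sufficiently small neighbourhood of zero in a fixed finite dimensional space of elementary kernels. Let $Z_t=W(k_t+\psi_t)+u_t$, with arbitrary constants $u_t$. Take $K$ intervals of integers, possibly infinite, at mutual distance at least $g$. The joint law of the corresponding blocks of $Z$ is within $CKg^{1-\beta}$ in total variation of the product of their laws.*

*Proof.* It suffices to treat finite intervals. The family $Z$ is nondegenerate by Lemma 2.1. In each block, discard the noise at distance $g/2$ or more from that block. The resulting blocks are independent. The discarded kernels of one block have total squared norm at most $C\sum_{j\ge g/2}j^{1-2\beta}\le Cg^{2-2\beta}$. Apply Lemma 2.2 to the joint law and to each block. ∎

## 3 Asymptotic normality of the likelihood: short memory

For a kernel $\psi$ and $u\in\mathbb R$, let $\ell_m(\psi,u)$ be the score of $(Y_1,\dots,Y_m)$ for the perturbation $(\psi_t,u)_{t\le m}$.

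**Proposition 3.1.** *The limit*
$$J(\psi,u)=\lim_{m\to\infty}m^{-1}E\ell_m(\psi,u)^2$$
*exists, and is a quadratic form bounded by $C(\|\psi\|^2+u^2)$. If $J(\psi,u)=0$, then $u=0$ and $E[Y_0W(\psi_j)+Y_jW(\psi_0)]=0$ for all $j$.*

*Proof.* Let $j_m=m^{-1}E\ell_m(\psi,u)^2$. Lemma 2.2 gives the bound uniformly in $m$. To prove convergence we may therefore assume that $\psi$ is elementary.

Put $\gamma=\min\{1/2,(\beta-1)/12\}$ and suppose that $m^{1+\gamma}\le n\le m^{1+2\gamma}$. Let $g=\lceil\sqrt m\rceil$, $K=\lfloor n/(m+g)\rfloor$ and $\epsilon=m^{-\gamma}$. Compare the law of $(Y_1,\dots,Y_n)$ with its perturbation by $\epsilon n^{-1/2}(\psi,u)$.

Keeping only $K$ blocks of length $m$, separated by gaps of length $g$, cannot increase $d_H$. By Lemma 2.3, making these blocks independent changes $d_H$ by $O(\epsilon^2)$. For $K$ independent blocks, each at distance $d_1=O(\epsilon/\sqrt K)$, the distance is $\sqrt Kd_1(1+O(\epsilon^2))$. Applying (2.2) to the whole sample and to one block, we obtain
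$$\tfrac12\epsilon\sqrt{j_n}\ge\tfrac12\epsilon\sqrt{j_mKm/n}-C\epsilon^{q/2}.$$
Since $Km/n=1-O(m^{-\gamma})$, this yields
$$\sqrt{j_n}\ge\sqrt{j_m}-Cm^{-\gamma'},\qquad\gamma'=\gamma(q/2-1)>0 .$$

Fix a large $m$. Every sufficiently large $n$ can be reached by a chain $m=n_0<\dots<n_l=n$ with $n_i^{1+\gamma}\le n_{i+1}\le n_i^{1+2\gamma}$: take $n_i=\lfloor m^{\varrho^i}\rfloor$ with a suitable $\varrho$ close to $1+3\gamma/2$. Summing the errors gives $\liminf_n\sqrt{j_n}\ge\sqrt{j_m}-Cm^{-\gamma'}$. Hence $j_m$ converges.

For the last assertion, let $F$ be bounded and smooth with bounded derivative, let $a$ be finitely supported, and consider $\sum_{t\le n}F(\sum_ja_jY_{t+j})$. Since $\|k\|_*<\infty$, the Efron–Stein inequality over unit intervals of noise bounds its variance by $Cn$. Its covariance with the score of a sample of size $n+O(1)$ containing these variables is
$$n\,E\Big[F'\Big(\sum_ja_jY_j\Big)\sum_ja_j(W(\psi_j)+u)\Big].$$
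If $J(\psi,u)=0$, this expectation vanishes by the Cauchy–Schwarz inequality. Take $F(y)=\sin(\lambda y)/\lambda$, then $F(y)=(1-\cos\lambda y)/\lambda^2$, and let $\lambda\to0$. ∎

We recall some facts from [16, Chapter 3]. The *Hellinger transform* of a finite family $\mathcal E=(P_i)$ with densities $p_i$ is $\mathcal H(\mathcal E)=\int\prod_ip_i^{\alpha_i}$, where $\alpha_i\ge0$ and $\sum\alpha_i=1$. For fixed weights it is uniformly continuous in total variation. It does not decrease when the same Markov kernel is applied to all $P_i$.

A sequence of experiments *converges* if the transforms of all finite subfamilies converge. This is equivalent to convergence in distribution of the vectors of likelihood ratios, and it is preserved by finite mixtures. The Gaussian shift with information form $I$ has transform $\exp\{-\frac12\sum\alpha_iI(z_i-\bar z)\}$, where $\bar z=\sum\alpha_iz_i$.

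For $u\in L^2(\mathbb R)$ let $u_{n,t}$ be the average of $u$ over $((t-1)/n,t/n]$. For $|a|<1$ let $P_n^a(\psi,u)$ be the law of
$$Z_t=W(k_t+n^{-1/2}\psi_t)+n^{-1/2}u_{n,t},\qquad an<t\le n .$$

**Proposition 3.2.** *The experiments $\{P_n^a(\psi,u):\psi\text{ elementary},\ u\in L^2\}$ converge to the Gaussian shift with information form $\int_a^1J(\psi,u(x))\,dx$.*

*Proof.* Fix a finite subfamily $\mathcal E_n$. By Lemma 2.2, for large $n$,
$$d_{TV}\big(P_n^a(\psi,u),P_n^a(\psi,\tilde u)\big)\le C\|u-\tilde u\|_2.\tag{3.1}$$
The limit experiment has the same property. So we may assume that each $u$ is continuous with compact support.

*Erasing gaps.* Fix $K$ and $g$, and put $N=\lfloor\sqrt n\rfloor$. Divide $(an,n]$ into $K$ equal parts. At each of the $K-1$ division points, lay out $N$ adjacent intervals of length $g$ and choose one of them uniformly at random, independently of everything else. Replace the observations in the chosen intervals by independent standard normal variables, and forget the choice. We claim that this changes each law in $\mathcal E_n$ by $o(1)$ in total variation.

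By Lemma 2.1, on an enlarged probability space we can write $Z_t=Z_t^\circ+\sqrt{D_t}\,\xi_t$, where the $\xi_t$ are standard normal, independent of each other and of $(\omega,Z^\circ)$. Condition on $(\omega,Z^\circ)$. Replacing the observations in one interval $T_j$ multiplies the conditional density by
$$\rho_j=\prod_{t\in T_j}\frac{\sqrt{D_t}\,\varphi(Z_t)}{\varphi\big((Z_t-Z_t^\circ)/\sqrt{D_t}\big)},$$
where $\varphi$ is the standard normal density. The $\rho_j$ are conditionally independent with mean one.

The quantity $E[\rho_j\mathbf 1_{\rho_j>R}]$ is the probability of $\{\rho_j>R\}$ after the replacement. We have $\log\rho_j\le\sum_{t\in T_j}(Z_t-Z_t^\circ)^2/(2D_t)$, and $Z_t^\circ$ and $D_t^{-1}$ have uniformly bounded second moments. Therefore $E[\rho_j\mathbf 1_{\rho_j>R}]\le\varepsilon_g(R)$ uniformly in $j$ and $n$, where $\varepsilon_g(R)\to0$ as $R\to\infty$. Truncation now gives
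$$E\Big|N^{-1}\sum_j\rho_j-1\Big|\le2\varepsilon_g(R)+RN^{-1/2}.$$
Summing over the division points proves the claim.

Let $\mathcal E_n^{\mathbf j}$ be the experiment in which the intervals $\mathbf j$ are erased. Observing the random choice $\mathbf j$ and the remaining data has transform $E\mathcal H(\mathcal E_n^{\mathbf j})$. This experiment is a randomisation of $\mathcal E_n$, and the refilled sample is a randomisation of it. Hence
$$\mathcal H(\mathcal E_n)\le E\mathcal H(\mathcal E_n^{\mathbf j})\le\mathcal H(\mathcal E_n)+o(1).\tag{3.2}$$
By a diagonal argument, choose $K,g\to\infty$ so slowly with $n$ that (3.2) still holds, $Kg^{1-\beta}\to0$ and $KgN=o(n)$.

*Independent blocks.* It remains to identify the limit of $\mathcal E_n^{\mathbf j}$ along an arbitrary sequence of choices $\mathbf j$. The blocks have lengths $m_b\sim(1-a)n/K$. At a cost $o(1)$ in total variation, we may make $u$ equal to a constant $u(x_b)$ on block $b$ (Lemma 2.2), and then make the blocks independent (Lemma 2.3).

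Apply (2.1) to each block, with $\epsilon^2=O(1/K)$. Replacing the block laws by the densities $\lambda_b$ costs $O(K^{1-q/2})=o(1)$. Under the unperturbed product law, the $\lambda_b-1-\ell_b$ are independent and centred, and
$$\sum_bE(\lambda_b-1-\ell_b)^2+\sum_bE|\ell_b|^q\to0 .$$
The usual expansion of the logarithm gives
$$\sum_b\log\lambda_b=\sum_b\ell_b-\tfrac12\sum_bE\ell_b^2+o_P(1).$$
By Proposition 3.1, $\sum_bE\ell_b^2\to\int_a^1J(\psi,u(x))dx$, and the covariances converge by polarisation. Lyapunov's theorem completes the proof. ∎

## 4 Asymptotic normality of the likelihood: the general case

Write $\vartheta=(\theta,\mu)$ and $d=d(\theta)$. Let $P_\vartheta^n$ be the law of $(X_1,\dots,X_n)$, and put
$$\delta_n=\operatorname{diag}(n^{-1/2},\dots,n^{-1/2},n^{d-1/2}),\qquad\tau^2=\mathsf s^Y(0),\qquad u_0(x)=\frac{x^{-d}\,\mathbf 1_{(0,1]}(x)}{\Gamma(1-d)}.$$
For $h\in\mathbb R^r$ and $w\in L^2(0,\infty)$ define
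$$\psi_h=\partial_hk^\theta+(\partial_hd)\sum_{j\ge1}\frac{k(\cdot-j,\cdot)}j,\qquad\mathcal Kw(x)=\frac{\sin\pi d}{\pi}\int_0^\infty\Big(\frac yx\Big)^d\frac{w(y)}{x+y}\,dy .$$
By (1.3), $\psi_h$ is a kernel. The operator $\mathcal K$ is bounded on $L^2(0,\infty)$, because its kernel is homogeneous of degree $-1$ and $\int_0^\infty y^{d-1/2}(1+y)^{-1}dy<\infty$ [12, Theorem 319].

**Theorem 4.1.** *Assume (A1)–(A3). Define the symmetric matrix $I$ by*
$$\zeta'I\zeta=\min_{w\in L^2(0,\infty)}\Big\{\int_0^1J\big(\psi_h,\;vu_0(x)+\tau\mathcal Kw(x)\big)\,dx+\|w\|_2^2\Big\},\qquad\zeta=(h,v).\tag{4.1}$$
*There are statistics $\Delta_n$ such that, under $P_\vartheta^n$ and for every bounded sequence $\zeta_n$,*
$$\log\frac{dP^n_{\vartheta+\delta_n\zeta_n}}{dP^n_\vartheta}=\zeta_n'\Delta_n-\tfrac12\zeta_n'I\zeta_n+o_P(1),\qquad\Delta_n\stackrel d\to\mathcal N(0,I).$$
*The matrix $I$ is nonsingular if and only if $J(\psi_h,0)>0$ for all $h\ne0$. This holds whenever the functions $\partial_{\theta_i}\log\mathsf s_\theta$ are linearly independent.*

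For $d=0$ the form (4.1) is simply $J(\psi_h,v)$. For $d\neq0$ the unobserved past leaves a random drift of order $n^{-1/2}$ throughout the sample, and $\mathcal K$ accounts for it.

*Proof.* We may assume that $\zeta_n\to(h,v)$. Write $\vartheta+\delta_n\zeta_n=(\theta_n,\mu_n)$, $d_n=d(\theta_n)$ and $\delta=d_n-d=O(n^{-1/2})$.

*Step 1: fractional differencing.* Let $T_d$ be the lower triangular $n\times n$ Toeplitz matrix with entries $b_j(d)$. Then $T_dT_{\tilde d}=T_{d+\tilde d}$. The vector $\widetilde X=T_{-d}(X_t-\mu)_{t\le n}$ is an invertible function of the sample. Under $(\theta_n,\mu_n)$ it equals
$$T_\delta\Big(Y_t+\sum_{l\ge0}A_{t,l}(d_n)Y_{-l}\Big)_{t\le n}+(\mu_n-\mu)\big(b_{t-1}(1-d)\big)_{t\le n},$$
where
$$A_{t,l}(d)=\sum_{j=0}^{t-1}b_j(-d)b_{t+l-j}(d)=\frac{\sin\pi d}{\pi}\,\frac{\Gamma(t-d)\,\Gamma(l+1+d)}{\Gamma(t)\,\Gamma(l+1)\,(t+l)} .$$
The last identity follows by induction on $t$ with $t+l$ fixed, using $(j+1)b_{j+1}(d)=(j+d)b_j(d)$. Stirling's formula gives, locally uniformly in $d$,
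$$|A_{t,l}|\le\frac C{t+l}\Big(\frac{l+1}t\Big)^d.\tag{4.2}$$
The same bound holds for $\partial_dA_{t,l}$ with an extra factor $1+|\log((l+1)/t)|$. So row $t$ of both matrices has squared norm $O(1/t)$, and their first $n$ rows have Hilbert–Schmidt norm $O(\sqrt{\log n})$.

For $1\le j\le n$ we have $b_j(\delta)=\delta/j+O(\delta^2j^{-1}\log n)$. In particular $T_\delta-\mathrm{Id}$ has operator norm $O(n^{-1/2}\log n)$. Two consequences follow, both in Hilbert–Schmidt norm:

- $T_\delta A(d_n)-A(d)\to0$.
- $T_\delta-\mathrm{Id}$, extended by zero to columns $i\le0$, differs by $o(1)$ from the matrix with entries $\delta/(t-i)$, $1\le t\le n$, $-\infty<i<t$.

Together with (1.3) and (A3), these show that the kernel of $\widetilde X_t$ is
$$k_t+n^{-1/2}(\psi_h)_t+\sum_lA_{t,l}(d)k_{-l}+e^{(t)},\qquad\sum_{t\le n}\|e^{(t)}\|^2\to0 .$$
Its mean vector differs by $o(1)$, in Euclidean norm, from $(n^{-1/2}v(u_0)_{n,t})_t$.

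Let $\psi$ be elementary, and now put $Z_t=W(k_t+n^{-1/2}\psi_t)$ for $t\in\mathbb Z$. Define
$$X^{a,a'}_t=Z_t+\mathbf 1_{t>0}\Big(\sum_{l\ge a'n}A_{t,l}(d)Z_{-l}+n^{-1/2}v(u_0)_{n,t}\Big),\qquad an<t\le n,$$
where $(a,a')$ is $(0,0)$, $(-\epsilon,\epsilon)$ or $(\epsilon,0)$. In each case the sum involves only indices $-l\le an$. So the family is nondegenerate for large $n$, by Lemma 2.1. Lemma 2.2 gives
$$\limsup_nd_{TV}\big(\mathcal L(\widetilde X),\mathcal L(X^{0,0})\big)\le C\|\psi_h-\psi\|.\tag{4.3}$$

The vector $X^{0,0}$ is a function of $X^{-\epsilon,\epsilon}$, and $X^{\epsilon,0}$ is a function of $X^{0,0}$. Neither function depends on $(\psi,v)$. Thus for any finite set of values of $(\psi,v)$,
$$\mathcal H(X^{-\epsilon,\epsilon})\le\mathcal H(X^{0,0})\le\mathcal H(X^{\epsilon,0}).\tag{4.4}$$

*Step 2: the two outer experiments.* Let $(a,a')$ be $(-\epsilon,\epsilon)$ or $(\epsilon,0)$. By (4.2) and dominated convergence, the step kernel $\mathcal K_n(x,y)=nA_{\lceil nx\rceil,\lfloor ny\rfloor}$ converges to the kernel of $\mathcal K$ in $L^2((a\vee0,1)\times(a',\infty))$.

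Deleting the terms with $l<a'n+\sqrt n$ therefore costs $o(1)$ in total variation, by Lemma 2.2. By Lemma 2.3 we may then replace the remaining $Z_{-l}$ by an independent copy. So $\mathcal L(X^{a,a'})$ is within $o(1)$ of the mixture $E\,P_n^a(\psi,vu_0+U_n)$, where
$$U_n(x)=n^{-1/2}\sum_{l\ge a'n+\sqrt n}\mathcal K_n(x,l/n)Z_{-l}$$
on the cells belonging to $\max(an,0)<t\le n$, and $U_n=0$ elsewhere.

We claim that $U_n$ converges in law in $L^2$ to $U=\tau\mathbf 1_{(a\vee0,1)}\mathcal K(\mathbf 1_{y>a'}\dot w)$, where $\dot w$ is Gaussian white noise. The spectral density of $Z$ is bounded uniformly in $n$. So the linear map which sends a square integrable kernel, averaged over cells, to the corresponding random function is uniformly bounded in mean square. It thus suffices to treat linear combinations of indicators of rectangles. For these the claim follows from the central limit theorem for partial sums of $Y$ [7, Theorem 2.1] and Lemma 2.3. The contribution of $n^{-1/2}\psi$ is negligible.

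By (3.1) and Skorokhod's representation, we may replace $U_n$ by $U$, and then approximate $U$ by a variable with finitely many values. Proposition 3.2 now shows that the limit is its Gaussian shift, mixed over $U$.

To describe this limit, work in the Hilbert space with squared norm $\int_{-1}^1J(\cdot)\,dx$, and put
$$z_a=\mathbf 1_{x>a}(\psi,vu_0),\qquad\mathcal A_{a,a'}w=\mathbf 1_{x>a\vee0}\big(0,\tau\mathcal K(\mathbf 1_{y>a'}w)\big).$$
The operator $\mathcal A=\mathcal A_{a,a'}$ is Hilbert–Schmidt, and mixing adds $\mathcal A\mathcal A^*$ to the covariance of the shift. The limit of $X^{a,a'}$ is therefore the Gaussian shift with form
$$\langle z_a,(1+\mathcal A\mathcal A^*)^{-1}z_a\rangle=\min_w\{\|z_a+\mathcal Aw\|^2+\|w\|_2^2\}.$$

*Step 3: conclusion.* As $\epsilon\to0$ we have $z_a\to z_0$ in both cases. Since $\mathcal K$ is bounded, $\mathcal A\mathcal A^*$ converges strongly to $\mathcal A_{0,0}\mathcal A_{0,0}^*$. So both forms tend to (4.1) with $\psi$ in place of $\psi_h$.

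Use (4.4), and then (4.3) with $\psi\to\psi_h$. We find that the experiments $P^n_{\vartheta+\delta_n\zeta_n}$, for any finite collection of convergent sequences $\zeta_n$, converge to the Gaussian shift with information $I$. Define the $i$th coordinate of $\Delta_n$ as the log-likelihood ratio at the $i$th unit vector, plus $I_{ii}/2$. Joint convergence of the log-likelihood ratios gives the stated expansion.

If (4.1) vanishes, then $w=0$ and $J(\psi_h,vu_0(x))=0$ for almost every $x$. By Proposition 3.1 this means that $v=0$ and $J(\psi_h,0)=0$. The converse is clear. Finally, the numbers $E[Y_0W((\psi_h)_j)+Y_jW((\psi_h)_0)]$ are the Fourier coefficients of $\mathsf s^Y\partial_h\log\mathsf s_\theta$. Proposition 3.1 gives the last assertion. ∎

**Corollary 4.2.** *Suppose that (A1)–(A3) hold and $I$ is nonsingular at every $\theta\in\Theta$.*

*(a) The limit law of $\delta_n^{-1}(T_n-\vartheta)$, for any regular estimator $T_n$, is a convolution with $\mathcal N(0,I^{-1})$. For every estimator and every bounded bowl-shaped loss, the local asymptotic minimax risk is at least the risk of $\mathcal N(0,I^{-1})$.*

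*(b) If some estimator satisfies $\delta_n^{-1}(\tilde\vartheta_n-\vartheta)=O_P(1)$ for all $\vartheta$, then there is a regular estimator with*
$$\delta_n^{-1}(\hat\vartheta_n-\vartheta)=I^{-1}\Delta_n+o_P(1)\stackrel d\to\mathcal N(0,I^{-1})\quad\text{for all }\vartheta .$$

*Proof.* Part (a) consists of the Hájek–Le Cam theorems for LAN families, and (b) uses Le Cam's construction [16, Chapter 6].

Round $\tilde\theta_n$ to $\bar\theta\in n^{-1/2}\mathbb Z^r$, and then round $\tilde\mu_n$ to $\bar\mu\in n^{d(\bar\theta)-1/2}\mathbb Z$. Let $\bar\vartheta=(\bar\theta,\bar\mu)$, and let $\bar\delta_n$ be $\delta_n$ evaluated at $\bar\theta$. The sample has a positive density by Lemma 2.1. Fit a quadratic polynomial in $\zeta$ to the log-likelihood at $\bar\vartheta+\bar\delta_n\zeta$, for $\zeta\in\{0,e_i,e_i+e_j:i\le j\}$, where the $e_i$ are the unit vectors. Let $\hat\zeta$ be its maximiser (zero if there is no unique one), and set $\hat\vartheta_n=\bar\vartheta+\bar\delta_n\hat\zeta$.

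With arbitrarily high probability $\bar\vartheta$ lies in a deterministic set of bounded cardinality, on which $\delta_n^{-1}(\bar\vartheta-\vartheta)$ is bounded and $\delta_n^{-1}\bar\delta_n\to\mathrm{Id}$. So Theorem 4.1 applies at all the interpolation points. It gives $\hat\zeta=I^{-1}\Delta_n-\delta_n^{-1}(\bar\vartheta-\vartheta)+o_P(1)$. Regularity follows from Le Cam's third lemma. ∎

**Remark 4.3.** The estimator evaluates the exact likelihood at a fixed number of points. Each evaluation averages a Gaussian density over $\omega$. We make no claim about its computational cost.

## 5 The correction term in the information bound

Put $\Phi(u,\lambda)=\sum_j\phi(u+j)e^{ij\lambda}$. For a driver of variance one, define
$$G=\frac1{4\pi}\int_{-\pi}^\pi(\nabla\log\mathsf s_\theta)(\nabla\log\mathsf s_\theta)'\,d\lambda,$$
$$\chi(u)=\frac1{4\pi}\int_{-\pi}^\pi\nabla\log\mathsf s_\theta\,\frac{|\Phi(u,\lambda)|^2}{\mathsf s^Y(\lambda)}\,d\lambda,\qquad Q=\int_0^1\chi(u)\chi(u)'\,du .$$
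The matrix $G$ is Whittle's information. The Fourier coefficients of $|\Phi(u,\cdot)|^2$ are the functions $g_{j;1}(u)$ of [7]. Applied to the Gaussian score, the covariance formula of [7] reads $G+\kappa Q$.

**Theorem 5.1.** *Assume (A2) and (A3). Let $L$ not depend on $\theta$, and let it have variance one, Brownian variance $\rho^2>0$ and a symmetric Lévy measure $\nu$ supported in $[-1,1]$. Put $\kappa=\int x^4\nu(dx)$. Then $I$ is block diagonal in $(\theta,\mu)$, and*
$$0\le I_{\theta\theta}-(G-\kappa Q)\le C\kappa^2\,\mathrm{Id},$$
*where $C$ depends only on $\rho$ and the family of kernels. If $G$ is nonsingular, then*
$$I_{\theta\theta}^{-1}=G^{-1}+\kappa\,G^{-1}QG^{-1}+O(\kappa^2).$$

*Proof.* Here kernels have the form $\psi(s)c(x)$, and we identify them with functions $\psi(s)$. By symmetry, $\ell_m(\psi,0)$ is an even function of the sample and $\ell_m(0,1)$ is odd. Hence $J(\psi,u)=J(\psi,0)+J(0,u)$. So $I$ is block diagonal, with $h'I_{\theta\theta}h=J(\psi_h,0)$.

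Let $\dot{\mathsf s}$ be the derivative of $\mathsf s^Y$ in the direction $\psi$. Define $G(\psi)$, $\chi_\psi$ and $Q(\psi)$ as above, with $\dot{\mathsf s}/\mathsf s^Y$ in place of $\nabla\log\mathsf s_\theta$. The forms $G$ and $Q$ are continuous in $\psi\in L^2$. It therefore suffices to prove, for bounded $\psi$ with compact support, that
$$0\le J(\psi,0)-G(\psi)+\kappa Q(\psi)\le C\kappa^2\|\psi\|_2^2.\tag{5.1}$$

Let $\Gamma$ be the covariance matrix of $(Y_1,\dots,Y_n)$, and $\dot\Gamma$ its derivative. Put
$$a(s)=\Gamma^{-1/2}(\phi(t-s))_{t\le n},\qquad\dot a(s)=\Gamma^{-1/2}(\psi(t-s))_{t\le n},\qquad U=\int a\,dL .$$
Then $\int aa'\,ds=\mathrm{Id}$, $|a(s)|\le C$ and $\int|\dot a|^2ds\le Cn\|\psi\|_2^2$. Let $M=\frac12\Gamma^{-1/2}\dot\Gamma\Gamma^{-1/2}$, which is the symmetric part of $\int\dot aa'\,ds$. The Gaussian score is $\ell^G=U'MU-\operatorname{tr}M$. The true score $\ell$ satisfies
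$$E[\ell F(U)]=E\Big[\nabla F(U)\cdot\int\dot a\,dL\Big]\tag{5.2}$$
for $F\in C_c^\infty$, and for polynomials by truncation. Thus $E\ell\ell^G=2\operatorname{tr}M^2$, while $E(\ell^G)^2=2\operatorname{tr}M^2+\kappa\int(a'Ma)^2ds$. Consequently
$$E\ell^2=2\operatorname{tr}M^2-\kappa\int(a'Ma)^2ds+E(\ell-\ell^G)^2.\tag{5.3}$$

The symbol $\mathsf s^Y$ is bounded above and below, and $\dot{\mathsf s}$ is bounded. So, away from both ends of the sample, $\Gamma^{-1}$ converges strongly to the convolution with symbol $1/\mathsf s^Y$. It follows that $a'Ma(j-u)\to\chi_\psi(u)$ as $j,n-j\to\infty$, and that the corresponding diagonal entries of $\frac12(\Gamma^{-1}\dot\Gamma)^2$ tend to $G(\psi)$. By bounded convergence, the first two terms of (5.3), divided by $n$, tend to $G(\psi)-\kappa Q(\psi)$. It remains to bound the third.

Write $U=\rho\xi+U^J$, with $\xi$ standard normal and independent of the jump part $U^J$. Let $g\in C_c^\infty$ and $v\in L^2(\mathbb R)$. Gaussian integration by parts and Mecke's formula give
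$$E\Big[g(U)\int v\,dL\Big]=\int v(s)\Big\{\rho^2E\partial_{a(s)}g(U)+\int x\,E[g(U+xa(s))-g(U)]\,\nu(dx)\Big\}ds .$$
Apply Taylor's formula in $x$. By the symmetry of $\nu$, the expression in braces equals
$$E\partial_{a(s)}g(U)+\int\partial_y^3Eg(U+ya(s))\,m(dy),$$
where $m$ is a measure on $[-1,1]$ of mass $\kappa/6$. Move the shift onto $\xi$ by putting
$$H_s=\int\partial_y^3\exp\Big(\frac{y\,a(s)'\xi}{\rho}-\frac{y^2|a(s)|^2}{2\rho^2}\Big)\,m(dy).$$
We obtain
$$E\Big[g(U)\int v\,dL\Big]=E\Big[\nabla g(U)\cdot\int va\,ds+g(U)\int vH\,ds\Big].$$
Use this identity once in (5.2), and twice in $E[(U'MU)F(U)]$. The terms without $H$ cancel, leaving
$$E[(\ell-\ell^G)F(U)]=E[\nabla F(U)\cdot R_1-F(U)\,U\cdot R_2],$$
where $R_1=\int(\dot a-Ma)H\,ds$ and $R_2=\int Ma\,H\,ds$.

Let $\mathsf DR=\xi\cdot R-\operatorname{div}_\xi R$ be the Gaussian divergence. It satisfies $E(\mathsf DR)^2\le E|R|^2+E\|\nabla_\xi R\|_{HS}^2$. By the last display,
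$$\ell-\ell^G=E\big[\rho^{-1}\mathsf DR_1-\rho\,\mathsf DR_2-\rho\operatorname{div}_\xi R_2-U^J\cdot R_2\ \big|\ U\big].\tag{5.4}$$

Write $\nabla_\xi H_s=a(s)H^1_s$. The exponentials at $(y,s)$ and $(\tilde y,\tilde s)$ have product moment $\exp(y\tilde y\,a(s)'a(\tilde s)/\rho^2)$. Differentiating three times in each of $y$ and $\tilde y$, we find
$$|EH_sH_{\tilde s}|+|EH_s^1H^1_{\tilde s}|\le C\kappa^2\big(a(s)'a(\tilde s)\big)^2 .$$
Since $\int(a(s)'a(\tilde s))^2d\tilde s=|a(s)|^2\le C$, Schur's test gives
$$E\Big|\int vH\,ds\Big|^2+E\Big|\int vH^1ds\Big|^2\le C\kappa^2\int|v|^2ds$$
for every deterministic vector or matrix valued $v$.

This bounds each term in (5.4); for the last one use $\operatorname{Cov}U^J\le\mathrm{Id}$ and independence. Since $\int|Ma|^2ds=\operatorname{tr}M^2\le\int|\dot a|^2ds$, we get $E(\ell-\ell^G)^2\le C\kappa^2n\|\psi\|_2^2$. This proves (5.1). ∎

## 6 An application to fractional Lévy noise

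Let $M$ be the process (1.2), where $L$ has a fixed law of the form considered above and satisfies (A1) with a finite $p$th moment. We observe $X_t=\mu+\sigma(M_t-M_{t-1})$. The parameters $d\in(0,1/2)$, $\sigma>0$ and $\mu$ are unknown.

**Theorem 6.1.** *(a) The model is locally asymptotically normal at every $(d,\sigma,\mu)$, with rates $(n^{-1/2},n^{-1/2},n^{d-1/2})$ and nonsingular information.*

*(b) If $EL_1^4<\infty$, there is an asymptotically efficient estimator of $(d,\sigma,\mu)$.*

*(c) Let $L$ have variance one, a nonzero Brownian part and bounded symmetric jumps, with $\eta=EL_1^4>3$. If $M$ is observed at spacing $\Delta$, the optimal asymptotic variance for $d$ is*
$$v_0(d)+v_1(d)\,\frac{\eta-3}{\Delta}+O(\Delta^{-2}),\qquad\Delta\to\infty .$$
*Here $v_0(d)$ is the optimal variance for fractional Gaussian noise with unknown scale, and $v_1(d)>0$ for every $d\in(0,1/2)$.*

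*Proof.* (a) The model has the form of Section 1, with $\phi_\theta=\sigma\phi_d$ and
$$\phi_d(s)=\frac1{\Gamma(d+1)}\sum_{j\ge0}b_j(-d-1)(s-j)_+^d .$$
This continuous function is the fractional B-spline of Unser and Blu [20]. Uniformly for $u\in[0,1]$ and for $d$ in a complex neighbourhood of its true value, Stirling's formula gives
$$\frac{(j+u)^d}{\Gamma(d+1)}=b_j(d+1)+\Big(u-\frac{d+1}2\Big)b_j(d)+r_j,\qquad r_j=O\big((1+j)^{\operatorname{Re}d-2}\big).$$
Multiplying the generating function by $(1-z)^{d+1}$, we obtain
$$\sum_j\phi_d(u+j)z^j=1+\Big(u-\frac{d+1}2\Big)(1-z)+(1-z)^{d+1}\sum_jr_jz^j .$$
Hence $|\phi_d(s)|\le C(1+|s|)^{-3/2}$ on that neighbourhood. Since $\phi_d(s)$ is holomorphic in $d$, Cauchy's estimates give (A3).

The Fourier transform of $\phi_d$ is $((1-e^{-i\lambda})/(i\lambda))^{d+1}$. So, up to the factor $\sigma^2\operatorname{Var}L_1$,
$$\mathsf s^Y=|1-e^{i\lambda}|^{2d+2}R_d,\qquad\mathsf s_\theta=|1-e^{i\lambda}|^2R_d,\qquad R_d(\lambda)=\sum_{m\in\mathbb Z}|\lambda+2\pi m|^{-2d-2}.$$
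Thus $\mathsf s^Y$ is positive, also at zero, and (A2) holds. The function $\partial_d\log\mathsf s_\theta$ is unbounded, while $\partial_\sigma\log\mathsf s_\theta$ is a nonzero constant. Theorem 4.1 applies.

(b) By [7, Sections 3 and 4], the lag one sample autocorrelation and the sample variance of $X_t-X_{t-1}$ yield $\sqrt n$-consistent estimators of $d$ and $\sigma$. The sample mean has variance of order $n^{2d-1}$. Apply Corollary 4.2.

(c) Spacing $\Delta$ amounts to spacing one with the driver $\Delta^{-1/2}L_{\Delta t}$; the factor $\Delta^{d+1/2}$ is absorbed by the unknown scale. This driver has the same Brownian part and fourth cumulant $(\eta-3)/\Delta$. Its jumps are bounded by one for large $\Delta$. Theorem 5.1 gives the expansion, with $v_0=(G^{-1})_{11}$ and $v_1=(G^{-1}QG^{-1})_{11}$.

Let $\Lambda$ be $\partial_d\log R_d$ minus its average over $(-\pi,\pi)$. Then $v_1$ is a positive multiple of $\int_0^1\chi_*(u)^2du$, where
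$$\chi_*(u)=\int_{-\pi}^\pi\Lambda(\lambda)\,\frac{|\Phi(u,\lambda)|^2}{\mathsf s^Y(\lambda)}\,d\lambda .$$
This function is continuous, so we need only show that it is not identically zero.

For $j\ge1$ we have $((j+u)^d-j^d)/\Gamma(d+1)=ub_j(d)+O(uj^{d-2})$. Taking $\sigma=1$, it follows that, uniformly in $\lambda$,
$$\Phi(u,\lambda)=\Phi(0,\lambda)+\frac{u^d(1-e^{i\lambda})^{d+1}}{\Gamma(d+1)}+O(u),\qquad u\downarrow0 .$$
Therefore
$$\chi_*(u)=\chi_*(0)+c_1u^d+c_2u^{2d}+O(u),\qquad c_2=\frac1{\Gamma(d+1)^2}\int_{-\pi}^\pi\frac{\Lambda}{R_d}\,d\lambda .$$
Since $0<2d<1$, it suffices to show that $c_2\ne0$.

Put $w_t(\lambda)=\sum_mt^{-1/2}e^{-(\lambda+2\pi m)^2/(2t)}$. Then $R_d(\lambda)=C_d\int_0^\infty t^{-d-3/2}w_t(\lambda)\,dt$ for a constant $C_d>0$. Jacobi's triple product gives
$$\partial_\lambda\log w_t(\lambda)=-\sum_{l\ge1}\frac{\sin\lambda}{\cosh((l-\frac12)t)+\cos\lambda}.$$
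For $0<\lambda<\pi$ this is negative and strictly increasing in $t$.

Now $\partial_\lambda\log R_d$ is the mean of this function under the probability density proportional to $t^{-d-3/2}w_t(\lambda)$. It is therefore negative. Its derivative in $d$ is the covariance of this function with $-\log t$, which is also negative. So on $(0,\pi)$ the function $1/R_d$ is strictly increasing and $\Lambda$ is strictly decreasing. Both functions are even, and $\Lambda$ has mean zero. Chebyshev's integral inequality gives $c_2<0$. ∎

Thus, in the situation of (c) with $\Delta$ large, no regular estimator of the Hurst exponent attains the Gaussian variance, even if it uses the exact law of $L$.
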